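# Linear feedback communication over channels with a norm-limited individual noise sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much of the feedback capacity can a linear encoder attain when the noise is an unknown individual sequence of power at most $V$? Houri, Merhav and Sabag showed that the feedback capacity under input power $P$ is $\frac12\log(1+P/V)$, and that linear schemes whose messages occupy a sublinear number of dimensions attain no positive rate for $P\le V$. They left open whether a linear scheme can attain a positive rate for $P<V$ when the number of dimensions is proportional to the block length. It is shown that this is possible if and only if $P>V/2$. Furthermore, the highest rate of all linear feedback schemes, including time-varying ones, is found for every $p=P/V$. For $\frac12\le p\le1$ it equals
$$\tfrac12\log\frac{3+2p+\sqrt{(2p-1)(2p+7)}}{4},$$
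and it is attained with a first-order feedback filter. The threshold $V/2$ is unchanged when Gaussian noise of any variance is added, and when the messages are confined to any fixed fraction of the dimensions.

## I. Introduction

Consider the real additive channel $\mathbf y=\mathbf x+\mathbf v$, in which nothing is known about the noise vector except that $\|\mathbf v\|^2\le nV$. The noise may be chosen with full knowledge of the code, but not of the message. The terminals share no randomness, and the input power is limited to $P$.

Without feedback, this is a special case of the Gaussian arbitrarily varying channel (AVC). Common randomness would allow the rate $\frac12\log(1+P/V)$ [1]. Csiszár and Narayan [2] showed that deterministic codes attain this rate when $P>V$. When $P<V$ they attain no positive rate, because the noise is strong enough to imitate a codeword.

Feedback is known to be useful against individual noise sequences over finite alphabets [3], [4]. Over the real line, the first feedback schemes that come to mind are linear. They attain the capacity of the white Gaussian channel [5], and lose nothing for colored Gaussian noise [6], [7]. Houri, Merhav and Sabag [8] recently examined the channel above with feedback, and proved that its capacity is $\frac12\log(1+P/V)$ for all $P$ and $V$. Their scheme is nonlinear. They also considered linear encoders
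$$\mathbf x=A\boldsymbol\theta_m+B\mathbf y, \tag{1}$$
where $\boldsymbol\theta_m\in\mathbb R^{d_n}$ represents the message and $B$ is strictly lower triangular. For $d_n=o(n)$ they showed that the highest rate is $\frac12\log\max(1,P/V)$. For $d_n=n$ and $P\ge V$, capacity is attained already with $B=0$. Thus no linear scheme with a positive rate was known for $P<V$, and the existence of one with $d_n=\Theta(n)$ is posed as an open question in [8, §I-D].

This paper answers the question, and determines the linear feedback capacity for all $P$ and $V$. Linear feedback lowers the power needed for a positive rate from $V$ to $V/2$, and no further. Between $V/2$ and $V$ the linear feedback capacity is positive, strictly below the feedback capacity, and given in closed form. The same threshold $V/2$ is established for the Gaussian AVC.

Section II explains the origin of the threshold, and Section III outlines the results. Section IV contains the definitions. The linear feedback capacity is derived in Section V, and the threshold is extended in Section VI. Section VII is a discussion. The full proofs appear in the appendix.

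## II. Motivation

At first sight linear feedback seems useless against imitation. Its effect can be inverted by the receiver, which then observes the sum of a codeword and the noise, exactly as it would without feedback. If the codewords are weaker than the noise, they can still be imitated.

However, with feedback the power of the codewords is no longer the power that is transmitted.

**Example 1.** Suppose the transmitter sends
$$x_t=c_t-\tfrac12(c_{t-1}+v_{t-1}),$$
where $\mathbf c$ is the codeword. The receiver recovers $w_t=c_t+v_t$ by the recursion $w_t=y_t+\frac12w_{t-1}$. Let the codewords vary slowly, and let their power be slightly above $V$, so that they cannot be imitated. Then $x_t\approx\frac12c_t-\frac12v_{t-1}$. The two terms are uncorrelated on average over the messages, and the transmitted power is about $V/4+V/4=V/2$.

A feedback gain $\kappa$ in place of $\frac12$ would cost $(1-\kappa)^2V+\kappa^2V\ge V/2$. This suggests the threshold, but leaves the rate undetermined. Slowly varying codewords occupy a narrow band, on which the noise can concentrate. A wider band carries more information, but gains less from the feedback. Moreover, $B$ in (1) need not be a time-invariant filter, so a spectral argument does not suffice for a converse.

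## III. Overview of the main results

Let $p=P/V$ and define
$$
r(p)=\begin{cases}
1, & p\le\frac12,\\[2pt]
\dfrac{3+2p+\sqrt{(2p-1)(2p+7)}}{4}, & \frac12\le p\le1,\\[6pt]
1+p, & p\ge1 .
\end{cases} \tag{2}
$$
In the middle range, $r(p)$ is the solution $r\in[1,2]$ of
$$p=r+\frac1r-\frac32 . \tag{3}$$
The main result is that the linear feedback capacity equals $\frac12\log r(p)$.

Let us begin with the upper bound (Theorem 1). The noise can attack a linear scheme in three ways. It can excite the direction that the feedback loop amplifies most, which wastes power. It can imitate a codeword, which forces the codewords to be spread out. Finally, it can behave as a Gaussian vector shaped by the feedback matrix itself, which limits the mutual information. The three resulting inequalities are combined using the fact that all the matrices involved are triangular with a unit diagonal. Their determinants and traces are therefore known, and the bound depends on the feedback matrix through a single operator norm.

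The scheme attaining the bound (Theorem 2) is that of Example 1, with gain $\kappa=\sqrt{(1-p)/2}$ and a codebook with a suitable low-pass spectrum. The decoder applies two tests. One rejects codewords that fit the output by chance. The other rejects codewords that the noise imitates. The first test is designed so that only the energy of the noise matters, and not its spectrum.

Theorem 3 makes Example 1 precise in a more general setting, with added Gaussian noise and a restricted embedding dimension.

## IV. Channel model and definitions

### A. Notation

Logarithms are natural. For a matrix, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the Frobenius norm. The $n\times n$ delay matrix is denoted by $S$, so that $(S\mathbf c)_t=c_{t-1}$ with $c_0=0$. Its cyclic version is denoted by $U$.

### B. Channel model

The definitions follow [8]. The message $m$ is uniform over $\{1,\ldots,M\}$, with $M=\lceil e^{nR}\rceil$. The channel is $y_t=x_t+v_t$, for $t=1,\ldots,n$. A vector $\mathbf v$ is *admissible* if $\|\mathbf v\|^2\le nV$.

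**Definition 1.** A *linear feedback scheme* consists of codewords $\mathbf c_1,\ldots,\mathbf c_M\in\mathbb R^n$, a strictly lower triangular matrix $B$, and an arbitrary decoder. The channel input is $\mathbf x=\mathbf c_m+B\mathbf y$. The *embedding dimension* $d_n$ is the dimension of the span of the codewords.

This is (1) with $\mathbf c_m=A\boldsymbol\theta_m$.

**Definition 2.** A rate $R$ is *linearly achievable* if there is a sequence of linear feedback schemes with
$$
\sup_{\mathbf v}\mathbb E\|\mathbf x\|^2\le nP,\qquad
\epsilon_n\triangleq\sup_{\mathbf v}\Pr(\hat m\ne m)\to0 .
$$
The suprema are over admissible vectors, and the expectation and probability are over the message. The supremum of the linearly achievable rates is denoted by $C_{\rm LIN}(P,V)$.

### C. The equivalent channel

Define $K=(I-B)^{-1}$ and $T=K-I$. As $B$ ranges over all strictly lower triangular matrices, so does $T$. Solving $\mathbf y=\mathbf c_m+B\mathbf y+\mathbf v$ gives
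$$
\mathbf y=K\mathbf w,\qquad \mathbf w\triangleq\mathbf c_m+\mathbf v,\qquad \mathbf x=K\mathbf c_m+T\mathbf v. \tag{4}
$$
Since $K$ is invertible, the decoder may be regarded as a function of $\mathbf w$.

Let $\bar{\mathbf c}$ and $\Sigma$ be the mean and the covariance matrix of the transmitted codeword. Then
$$\mathbb E\|\mathbf x\|^2=\operatorname{tr}(K\Sigma K^{\mathsf T})+\|K\bar{\mathbf c}+T\mathbf v\|^2 .$$
Taking $\mathbf v$ along a top right singular vector of $T$, with the worse of its two signs, yields
$$
\sup_{\mathbf v}\mathbb E\|\mathbf x\|^2\ \ge\ \operatorname{tr}(K\Sigma K^{\mathsf T})+nV\|T\|^2, \tag{5}
$$
with equality if $\bar{\mathbf c}=\mathbf 0$.

Subtracting $\bar{\mathbf c}$ from all codewords does not affect decoding, since the receiver can add it back to $\mathbf w$. Hence any codebook can be used with a worst-case energy of at most
$$
\frac1M\sum_{m}\|K\mathbf c_m\|^2+nV\|T\|^2. \tag{6}
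$$

## V. The linear feedback capacity

### A. A bound on the rate of linear schemes

**Theorem 1.** For all $P,V>0$,
$$C_{\rm LIN}(P,V)\le\tfrac12\log r(P/V).$$
The bound holds also if the decoder is randomized.

*Proof outline.* Take $V=1$ and let $\kappa=\|T\|$. By (5), $\operatorname{tr}(K\Sigma K^{\mathsf T})\le n(p-\kappa^2)$. The imitation attack gives $\operatorname{tr}\Sigma\ge n(1-o(1))$. A linear combination of the two bounds the energy of the codewords after the filter $I+T/\beta$, for a free parameter $\beta$.

The noise is now drawn by passing white Gaussian noise through $(I+T/\alpha)^{-1}$. Both filters have determinant one, so the entropy of the noise is known and the entropy of the output is bounded by its filtered energy. Fano's inequality and a choice of $\alpha,\beta$ give (3). The full proof is in Appendix A.

### B. Attaining the bound

**Theorem 2.** Every rate $R<\frac12\log r(P/V)$ is linearly achievable. For $V/2<P\le V$ it is achievable with an encoder of the form
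$$
x_t=c_{m,t}-\kappa w_{t-1},\qquad w_t=y_t+\kappa w_{t-1},\qquad w_0=0. \tag{7}
$$
The gain $\kappa$ can be chosen so that it tends to $\sqrt{(1-P/V)/2}$ as $R$ approaches the bound.

The encoder (7) corresponds to $T=-\kappa S$. The codebook, the decoder and the proof appear in Appendix B.

**Corollary 2.1.** For all $P,V>0$, $\;C_{\rm LIN}(P,V)=\frac12\log r(P/V)$.

**Corollary 2.2.** A linear scheme can attain a positive rate if and only if $P>V/2$. It can attain the feedback capacity $\frac12\log(1+P/V)$ if and only if $P\ge V$.

Corollary 2.1 combines the two theorems. For Corollary 2.2, note that $r+1/r-3/2>r-1$ for $1\le r<2$, so that $r(p)<1+p$ for all $0<p<1$. The table compares the rates, in bits per channel use.

| $P/V$ | 0.5 | 0.6 | 0.75 | 0.9 | 1 |
|---|---|---|---|---|---|
| Linear feedback, $d_n=o(n)$ [8] | 0 | 0 | 0 | 0 | 0 |
| Linear feedback, Corollary 2.1 | 0 | 0.227 | 0.357 | 0.449 | 0.5 |
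| General feedback [8] | 0.292 | 0.339 | 0.404 | 0.463 | 0.5 |

## VI. The threshold for the Gaussian AVC

Let us now add Gaussian noise, so that $\mathbf y=\mathbf x+\mathbf v+\mathbf z$ with $\mathbf z\sim\mathcal N(0,\sigma^2I)$ independent of the message. The power and the error probability in Definition 2 are then averaged over $\mathbf z$ as well.

**Theorem 3.** Let $\sigma^2\ge0$ and $0<\delta\le1$. A positive rate is achievable by linear feedback schemes with $d_n\le\delta n$ if and only if $P>V/2$.

The filter of Example 1 would feed the Gaussian noise back into the channel, at a cost of $\sigma^2/4$. This cost can be made negligible by feeding back a long moving average, which responds to a slow codeword in the same way but suppresses white noise. The proof is in Appendix C.

## VII. Discussion and extensions

**The embedding dimension.** By [8, Theorem 1], the threshold is $V$ whenever $d_n=o(n)$. By Theorem 3, it is $V/2$ for every fixed positive ratio $d_n/n$. The best rate as a function of this ratio is not determined here, and neither is the best rate for $\sigma^2>0$.

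**The role of feedback.** Over Gaussian channels, linear feedback exploits the statistics of the noise. Here the noise has no statistics, and for $P\ge V$ the feedback link may be left unused. For $P<V$ its function is to make the codewords appear stronger at the decoder than they are at the channel input.

**Relation to known techniques.** The form (1) is that of Cover and Pombra [6]. The imitation attack goes back to Blackwell, Breiman and Thomasian [9]. The passage from a random codebook to one that serves all noise vectors, by doubly exponential concentration, follows Csiszár and Narayan [10]. Deterministic codes for vector Gaussian AVCs without feedback are treated in [11]. Threshold tests whose false acceptance probability is bounded by counting, for every received sequence, are used for individual noise sequences in [4]; inequality (17) below is a bound of this kind, with volume in place of cardinality. Lemma 2 is a matrix form of the classical Poisson kernel identity.

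## VIII. Conclusion

The highest rate of linear feedback schemes over the additive channel with a norm-limited individual noise sequence was determined for all input powers. It is zero up to half the noise power, equals the feedback capacity from the noise power on, and is given by (3) in between. In particular, linear schemes with $d_n=\Theta(n)$ do attain positive rates for $V/2<P<V$, which settles the question of [8].

## Appendix

In Appendices A and B the signals are scaled so that $V=1$ and $P=p$.

### A. Proof of Theorem 1

Consider a sequence of schemes achieving a rate $R>0$, and let $\kappa_n=\|T\|$. By (5),
$$
\operatorname{tr}(K\Sigma K^{\mathsf T})\le n(p-\kappa_n^2). \tag{8}
$$
In particular $\kappa_n^2\le p$. Passing to a subsequence, assume that $\kappa_n\to\kappa$.

**Lemma 1.** $\operatorname{tr}\Sigma\ge n(1-2\epsilon_n-1/M)$.

*Proof.* Let $\mathcal G$ be the set of messages $m$ for which $\mathbf v_m\triangleq\mathbf c_m-\bar{\mathbf c}$ is admissible. For distinct $m,m'\in\mathcal G$, message $m$ with noise $\mathbf v_{m'}$ and message $m'$ with noise $\mathbf v_m$ produce the same $\mathbf w$. The two conditional error probabilities therefore sum to at least one.

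For each fixed admissible noise vector, the conditional error probabilities of all messages sum to at most $M\epsilon_n$. Summing over the pairs gives
$$\tfrac12|\mathcal G|(|\mathcal G|-1)\le|\mathcal G|M\epsilon_n,$$
so $|\mathcal G|\le2M\epsilon_n+1$. Every message outside $\mathcal G$ has $\|\mathbf c_m-\bar{\mathbf c}\|^2>n$. $\square$

**Lemma 2.** Let $X$ be strictly lower triangular with $\|X\|<1$, and let $F=(I+X)^{-1}$. Then
$$1\le\frac1n\|F\|_F^2\le\frac1{1-\|X\|^2}.$$

*Proof.* $F$ is triangular with a unit diagonal, which gives the left inequality. Since $XF=I-F$,
$$F^{\mathsf T}(I-X^{\mathsf T}X)F=F+F^{\mathsf T}-I .$$
The trace of the right side is $n$, and that of the left side is at least $(1-\|X\|^2)\|F\|_F^2$. $\square$

**Lemma 3.** Let $r>1$, $0<\beta\le1$ and $\alpha=r\beta$. Suppose that $\kappa<\alpha$, and that either $\beta=1$ or $\kappa^2<\beta$. If
$$
p\le1-(2-r)\beta+\kappa^2\left(2-\frac{2r-1}{r\beta}\right), \tag{9}
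$$
then $R\le\frac12\log r$.

*Proof.* Put $N_\alpha=I+T/\alpha$ and $N_\beta=I+T/\beta$. Both have determinant one.

*The codewords.* Let $\mu_n=(1-\beta)(1-\kappa_n^2/\beta)$. By the assumptions, $\mu_n\ge0$ for large $n$. Denote its limit by $\mu$. Expanding the products shows that
$$
K^{\mathsf T}K=\beta N_\beta^{\mathsf T}N_\beta+\mu_nI+\Big(\frac1\beta-1\Big)\big(\kappa_n^2I-T^{\mathsf T}T\big).
$$
The last term is positive semidefinite. Multiplying by $\Sigma$, taking traces, and using (8) and Lemma 1 gives
$$
\frac1n\operatorname{tr}(N_\beta\Sigma N_\beta^{\mathsf T})\le\frac\eta\beta+o(1),\qquad \eta\triangleq p-\kappa^2-\mu. \tag{10}
$$
In particular $\eta\ge0$.

*The noise.* Let $F=N_\alpha^{-1}$ and $\nu=\|F\|_F^2/n$. For large $n$, Lemma 2 gives
$$
1\le\nu\le(1-\kappa_n^2/\alpha^2)^{-1}. \tag{11}
$$
Fix $0<\lambda<1$ and draw $\mathbf v=\sqrt{\lambda/\nu}\,F\boldsymbol\xi$, where $\boldsymbol\xi\sim\mathcal N(0,I)$ is independent of the message. Then $\mathbb E\|\mathbf v\|^2=\lambda n$. Since $\|F\|\le(1-\kappa_n/\alpha)^{-1}$ is bounded, the variance of $\|\mathbf v\|^2$ is $O(n)$. Thus $\mathbf v$ is admissible with probability tending to one, and the error probability under this random noise tends to zero. By Fano's inequality,
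$$
nR(1-o(1))\le I(m;\mathbf w)=h(\mathbf w)-h(\mathbf v), \tag{12}
$$
where $h(\mathbf v)=\frac n2\log(2\pi e\lambda/\nu)$ because $\det F=1$.

*The output.* Since $N_\beta=rN_\alpha+(1-r)I$, one has $N_\beta F=rI+(1-r)F$. Using $\operatorname{tr}F=n$,
$$\frac1n\|N_\beta F\|_F^2=r(2-r)+(r-1)^2\nu .$$
The differential entropy of $\mathbf w$ equals that of $N_\beta(\mathbf w-\bar{\mathbf c})$, and is at most that of a white Gaussian vector with the same energy. Together with (10),
$$
h(\mathbf w)\le\frac n2\log\left(2\pi e\Big[\frac\eta\beta+o(1)+\frac\lambda\nu\big(r(2-r)+(r-1)^2\nu\big)\Big]\right).
$$
Substitute this in (12) and use (11). Letting $n\to\infty$ and then $\lambda\to1$ yields
$$
e^{2R}\le r(2-r)+\frac{(r-1)^2+\eta/\beta}{1-\kappa^2/\alpha^2}. \tag{13}
$$

By the definitions of $\eta$ and $\mu$, condition (9) is equivalent to
$$\eta\le(r-1)\Big(\beta-\frac{\kappa^2}{r\beta}\Big).$$
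Under this condition the numerator in (13) is at most $r(r-1)(1-\kappa^2/\alpha^2)$. Hence $e^{2R}\le r(2-r)+r(r-1)=r$. $\square$

It remains to choose the parameters. For $\beta=1$, condition (9) reads
$$
p\le r-1+\kappa^2/r. \tag{14}
$$

*Case 1: $p\ge1$.* Take $r=1+p$ and $\beta=1$. Then (14) holds, and $\kappa\le\sqrt p<r=\alpha$.

*Case 2: $\frac12<p<1$ and $\kappa^2>\frac12$.* Take $r=r(p)\in(1,2)$ and $\beta=1$. Then $\kappa<1<\alpha$. Condition (14) holds since
$$r-1+\frac1{2r}\ge r+\frac1r-\frac32=p .$$

*Case 3: $\frac12<p<1$ and $\kappa^2\le\frac12$.* Take $r=r(p)$ and $\beta=1-\frac1{2r}$, so that $\alpha=r-\frac12$ and $\beta>\frac12\ge\kappa^2$. The coefficient of $\kappa^2$ in (9) vanishes, and the right side of (9) equals $r+1/r-3/2=p$.

To check that $\kappa<\alpha$, note that $\|K\mathbf c\|\ge(1-\kappa_n)\|\mathbf c\|$ for every $\mathbf c$. Thus (8) and Lemma 1 give $(1-\kappa)^2+\kappa^2\le p$, that is,
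$$2\big(\kappa-\tfrac12\big)^2\le p-\tfrac12=\frac{(r-1)^2}r .$$
Hence $\kappa\le\frac12+(r-1)/\sqrt{2r}<\alpha$.

In all three cases Lemma 3 gives $R\le\frac12\log r(p)$. Finally, a scheme that meets a power constraint $p\le\frac12$ also meets every constraint $p'>\frac12$. Since $r(p')\to1$ as $p'\downarrow\frac12$, no positive rate is achievable for $p\le\frac12$. $\square$

### B. Proof of Theorem 2

The following published result is used here and in Appendix C.

**Theorem (Csiszár and Narayan [2]).** Consider $d$ uses of the channel $\mathbf w=\mathbf c+\mathbf v+\mathbf z$, with $\|\mathbf c\|^2\le d\Gamma$, $\|\mathbf v\|^2\le d\Lambda$ and $\mathbf z\sim\mathcal N(0,\sigma^2I)$, where $\sigma^2\ge0$. If $\Gamma>\Lambda$, then deterministic codes without feedback achieve every rate below $\frac12\log\big(1+\Gamma/(\Lambda+\sigma^2)\big)$, with average error probability tending to zero uniformly in $\mathbf v$.

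This covers $p>1$, with $B=0$. For $p\le\frac12$ there is nothing to prove. Assume from now on that $\frac12<p\le1$ and $0<R<\frac12\log r(p)$.

#### 1) The parameters

Choose $r$ with $e^{2R}<r<r(p)$, and let $p_0=r+1/r-3/2$. Then $1<r<2$ and $\frac12<p_0<p$. Choose $g>1$ with $gp_0<p$. Set
$$
\kappa=\sqrt{\frac{1-p_0}2},\quad \alpha=r-\frac12,\quad \beta=\frac\alpha r,\quad s=r-\frac1r,\quad \eta=\frac{6p_0-3}4>0 .
$$
These satisfy $\kappa^2=\beta(2-r)/2$, from which
$$
\beta+\frac{\kappa^2}\beta=\frac34+\kappa^2,\qquad
\alpha+\frac{\kappa^2}\alpha=\frac34+\kappa^2+\eta,\qquad
\beta-\frac{\kappa^2}\beta=\frac s2,\qquad
\alpha-\frac{\kappa^2}\alpha=s .
$$
In particular $\kappa<\beta<\alpha$. Note also that $\eta+\frac14=p_0-\kappa^2$.

Define the commuting symmetric circulant matrices
$$
G=(I-\kappa U)^{\mathsf T}(I-\kappa U),\qquad W_1=G-\tfrac14I,\qquad W_2=W_1+\eta I .
$$
Their eigenvalues are indexed by $\omega=2\pi j/n$. Those of $W_1$ and $W_2$ are $a+\kappa^2/a-2\kappa\cos\omega$, with $a=\beta$ and $a=\alpha$ respectively. They are bounded above and bounded away from zero, uniformly in $n$. For $a>\kappa$,
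$$
\int_0^{2\pi}\log\Big(a+\frac{\kappa^2}a-2\kappa\cos\omega\Big)\frac{d\omega}{2\pi}=\log a,
\qquad
\int_0^{2\pi}\frac{d\omega/2\pi}{a+\kappa^2/a-2\kappa\cos\omega}=\frac1{a-\kappa^2/a}.
$$
By convergence of the Riemann sums,
$$
\frac1n\log\frac{\det W_2}{\det W_1}\to\log r,\qquad
\frac1n\operatorname{tr}W_1^{-1}\to\frac2s,\qquad
\frac1n\operatorname{tr}W_2^{-1}\to\frac1s. \tag{15}
$$

Let $\tau=gs\eta$, and let $Q$ be the centered Gaussian law with covariance
$$\Sigma_Q=gs\,(W_1^{-1}-W_2^{-1})=\tau W_1^{-1}W_2^{-1}.$$
It follows from (15) that
$$
\frac1n\operatorname{tr}\Sigma_Q\to g,\qquad
\frac1n\operatorname{tr}(W_1\Sigma_Q)\to g\eta,\qquad
\frac1n\operatorname{tr}(W_1\Sigma_QW_1)\to\tau-g\eta^2. \tag{16}
$$

#### 2) The scheme

The codewords are drawn independently from $Q$, and the encoder is (7). Choose $\gamma\in(0,1)$ and $R_0$ with $R<R_0<\frac12\log r-\frac\gamma2$.

For $j\in\{0,1,2\}$ and $\mathbf c\in\mathbb R^n$, let $\mathcal D_j(\mathbf c)$ be empty if $\mathbf c^{\mathsf T}\Sigma_Q^{-1}\mathbf c<n(1-\gamma)$. Otherwise, let it be the set of all $\mathbf w$ satisfying
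$$
\|W_2\mathbf c-\eta\mathbf w\|\le\sqrt{n\tau}-(2-j)\eta
\qquad\text{and}\qquad
\|\mathbf w-\mathbf c\|\le\sqrt n+j .
$$
The decoder outputs $m$ if it is the only message with $\mathbf w\in\mathcal D_1(\mathbf c_m)$, and otherwise declares an error.

The sets with $j=0,2$ serve only to discretize the noise. For $j\le1$, if $\mathbf w\in\mathcal D_j(\mathbf c)$ and $\|\mathbf w'-\mathbf w\|\le1$, then $\mathbf w'\in\mathcal D_{j+1}(\mathbf c)$.

#### 3) Three properties of a random codeword

**Lemma 4.** Let $\mathbf c\sim Q$. There is $\zeta>0$ such that, for all large $n$,
$$
\sup_{\mathbf w}\Pr\{\mathbf w\in\mathcal D_2(\mathbf c)\}\le e^{-nR_0}, \tag{17}
$$
$$
\sup_{\mathbf u}\Pr\{\|\mathbf c-\mathbf u\|\le\sqrt n+2\}\le e^{-n\zeta}. \tag{18}
$$
Furthermore,
$$
\sup_{\|\mathbf v\|^2\le n}\Pr\{\mathbf c+\mathbf v\notin\mathcal D_0(\mathbf c)\}\to0. \tag{19}
$$

*Proof.* Fix $\mathbf w$. The vectors $\mathbf c$ with $\mathbf w\in\mathcal D_2(\mathbf c)$ lie in an ellipsoid of volume at most $(2\pi e\tau)^{n/2}/\det W_2$. At each of them the density of $Q$ is at most
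$$(2\pi)^{-n/2}(\det\Sigma_Q)^{-1/2}e^{-n(1-\gamma)/2}.$$
Since $\det\Sigma_Q=\tau^n/(\det W_1\det W_2)$, the product of these bounds is $e^{n\gamma/2}(\det W_1/\det W_2)^{1/2}$. Now (17) follows from (15).

For every $\mathbf u$ and $t>0$, Gaussian integration and $\log(1+x)\ge x-x^2/2$ give
$$
\mathbb E\,e^{-t\|\mathbf c-\mathbf u\|^2}\le\det(I+2t\Sigma_Q)^{-1/2}\le\exp\big(-t\operatorname{tr}\Sigma_Q+t^2\operatorname{tr}\Sigma_Q^2\big).
$$
Here $\operatorname{tr}\Sigma_Q=(g+o(1))n$ with $g>1$, and $\operatorname{tr}\Sigma_Q^2=O(n)$. Markov's inequality with a small fixed $t$ proves (18).

Finally, let $\mathbf w=\mathbf c+\mathbf v$ with $\mathbf v$ admissible. The condition $\|\mathbf w-\mathbf c\|\le\sqrt n$ always holds. The variable $\mathbf c^{\mathsf T}\Sigma_Q^{-1}\mathbf c$ is chi-square with $n$ degrees of freedom, so it exceeds $n(1-\gamma)$ with probability tending to one. For the remaining condition,
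$$W_2\mathbf c-\eta\mathbf w=W_1\mathbf c-\eta\mathbf v .$$
By (16), the squared norm of this vector has mean at most $n\big(\tau-(g-1)\eta^2+o(1)\big)$. Its variance is $O(n)$, uniformly over admissible $\mathbf v$. Chebyshev's inequality proves (19). $\square$

#### 4) The error probability

A standard tail bound is used. Let $X_1,\ldots,X_M\in[0,1]$ be adapted to a filtration, and let the conditional mean of each given the past be at most $a/M$. Since $e^x\le1+2x$ on $[0,1]$,
$$
\Pr\Big\{\sum_mX_m\ge t\Big\}\le e^{2a-t}. \tag{20}
$$

Fix $\epsilon>0$ and an admissible $\mathbf v$. Let $n$ be large; the required size below does not depend on $\mathbf v$. The probabilities are over the codebook.

*Rejection of the true codeword.* By (19) and (20), at most $3\epsilon M$ messages have $\mathbf c_m+\mathbf v\notin\mathcal D_0(\mathbf c_m)$, except with probability $e^{-\epsilon M}$.

*Acceptance of another codeword.* Define
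$$q(\mathbf c')=Q\{\mathbf c:\ \mathbf c+\mathbf v\in\mathcal D_2(\mathbf c')\}.$$
By (18) with $\mathbf u=\mathbf c'-\mathbf v$, one has $q(\mathbf c')\le e^{-n\zeta}$ for every $\mathbf c'$. By (17) and Fubini's theorem, $\mathbb E\,q(\mathbf c')\le e^{-nR_0}$ for $\mathbf c'\sim Q$. Since $Me^{-nR_0}\le\epsilon/4$, applying (20) to the variables $e^{n\zeta}q(\mathbf c_m)$ shows that
$$
\sum_{m}q(\mathbf c_m)\le\epsilon, \tag{21}
$$
except with probability $\exp(-\epsilon e^{n\zeta}/2)$.

Now reveal the codewords in increasing order. Let $X_m$ be the indicator of the event that both
$$
\sum_{m'<m}q(\mathbf c_{m'})\le\epsilon
\qquad\text{and}\qquad
\mathbf c_m+\mathbf v\in\bigcup_{m'<m}\mathcal D_2(\mathbf c_{m'}).
$$
By the union bound, the mean of $X_m$ given the earlier codewords is at most $\epsilon$. By (20), $\sum_mX_m\le3\epsilon M$, except with probability $e^{-\epsilon M}$.

When (21) holds, the first condition in the definition of $X_m$ holds for all $m$. Then at most $3\epsilon M$ messages $m$ have $\mathbf c_m+\mathbf v\in\mathcal D_2(\mathbf c_{m'})$ for some $m'<m$. Revealing the codewords in decreasing order gives the same bound for $m'>m$.

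To summarize, except with probability $3e^{-\epsilon M}+\exp(-\epsilon e^{n\zeta}/2)$, all but $9\epsilon M$ of the messages satisfy
$$
\mathbf c_m+\mathbf v\in\mathcal D_0(\mathbf c_m),\qquad
\mathbf c_m+\mathbf v\notin\mathcal D_2(\mathbf c_{m'})\quad\text{for all } m'\ne m. \tag{22}
$$

*All noise vectors simultaneously.* The ball of admissible vectors contains a $1$-net of at most $(3\sqrt n)^n$ points. The exceptional probability above is doubly exponentially small. Hence, with probability tending to one, the conclusion holds at every point of the net.

If (22) holds at a net point, then message $m$ is decoded correctly for every noise vector within distance one of that point. Therefore $\epsilon_n\le9\epsilon$.

#### 5) The power

The matrices $K=I-\kappa S$ and $I-\kappa U$ differ only in the first row. Thus $\|K\mathbf c\|^2\le\mathbf c^{\mathsf T}G\mathbf c+c_1^2$, where $c_1$ is the first coordinate of $\mathbf c$. By (16), for $\mathbf c\sim Q$,
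$$
\frac1n\mathbb E\big[\mathbf c^{\mathsf T}G\mathbf c+c_1^2\big]\to g\big(\eta+\tfrac14\big)=g(p_0-\kappa^2).
$$
The average of this quantity over the codebook converges in probability to the same limit, by Chebyshev's inequality.

Since $\|T\|\le\kappa$, (6) shows that after subtracting the mean codeword the power is at most
$$g(p_0-\kappa^2)+\kappa^2+o(1)\le gp_0+o(1)<p .$$
Thus, for every $\epsilon>0$ and all large $n$, there is a deterministic codebook that meets the power constraint and has error probability at most $9\epsilon$. Letting $\epsilon$ tend to zero slowly with $n$ shows that $R$ is achievable. As $R\to\frac12\log r(p)$, one has $p_0\to p$, which gives the stated limit of $\kappa$. $\square$

### C. Proof of Theorem 3

With Gaussian noise, (4) holds with $\mathbf v+\mathbf z$ in place of $\mathbf v$. The expected input energy therefore increases by $\sigma^2\|T\|_F^2$.

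#### 1) Converse

An encoder that meets the power constraint with Gaussian noise also meets it without that noise. A randomized decoder for the channel with $\sigma^2=0$ can add its own Gaussian vector to $\mathbf w$, and thereby reproduce the error probability of the original scheme. By Theorem 1, a positive rate requires $P>V/2$.

#### 2) Achievability

Let $P>V/2$. Choose a large integer $L$, then an integer $J>\max(L,1/\delta)$, and then $g>1$, such that
$$
g^2V\Big(\frac14+\frac{9L}{4J}\Big)+\frac V4+\frac{\sigma^2}{4L}\le P. \tag{23}
$$
Take
$$T=-\frac1{2L}\sum_{j=1}^LS^j,$$
so that $\|T\|\le\frac12$ and $\|T\|_F^2\le n/(4L)$.

Let $d=\lfloor n/J\rfloor\le\delta n$. Let $\mathcal E$ be the $d$-dimensional space of vectors that are constant on each of the first $d$ blocks of length $J$, and zero afterwards. Consider $\mathbf c\in\mathcal E$ with block values $a_1,\ldots,a_d$, and put $a_0=a_{d+1}=0$. The remaining symbols are regarded as an incomplete block $d+1$.

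After the first $L$ positions of block $i$, one has $(K\mathbf c)_t=a_i/2$. In the first $L$ positions,
$$
(K\mathbf c)_t^2\le\big(|a_i|+\tfrac12|a_{i-1}|\big)^2\le\tfrac32\big(a_i^2+\tfrac12a_{i-1}^2\big).
$$
Summing, and using $\|\mathbf c\|^2=J\sum_ia_i^2$,
$$
\|K\mathbf c\|^2\le\Big(\frac14+\frac{9L}{4J}\Big)\|\mathbf c\|^2. \tag{24}
$$

The receiver projects $\mathbf w=\mathbf c_m+\mathbf v+\mathbf z$ onto $\mathcal E$. In orthonormal coordinates this gives $d$ uses of a Gaussian AVC with noise variance $\sigma^2$. For large $n$, the projection of $\mathbf v$ has energy at most $nV\le d\Lambda$, where $\Lambda=gJV$.

Use in $\mathcal E$ a code from the theorem of Csiszár and Narayan, with $\Gamma=g\Lambda>\Lambda$. Its error probability tends to zero at every rate per channel use below
$$\frac1{2J}\log\Big(1+\frac\Gamma{\Lambda+\sigma^2}\Big)>0 .$$
Its codewords have energy at most $d\Gamma\le g^2nV$, and they remain in $\mathcal E$ when their mean is subtracted. By (6), (24) and the added term $\sigma^2\|T\|_F^2$, the power is at most the left side of (23). $\square$
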